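\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Analyticity for the Euler equations in a half space]{A Short Proof of the Kukavica--Vicol Bound on the Radius of Analyticity for the Euler Equations in a Half Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\subjclass[2020]{Primary: 76B03; Secondary: 35Q31.}

\begin{document}

\begin{abstract}
Kukavica and Vicol proved that the Euler equations in a half space preserve analyticity and Gevrey regularity up to the boundary, with a radius bounded from below by $C_0^{-1}(1+t)^{-1}\exp(-C\int_0^t\|\nabla u\|_{L^\infty})$. We give a short proof based on H\"older seminorms. The nonlinearity is estimated by one application of the Leibniz rule, with no case distinctions, and the pressure by the second order Schauder inequality. The bound we obtain has a universal constant $C$ and no factor $(1+t)^{-1}$.
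\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega=\{x\in\mathbb{R}^3:x_3>0\}$. The velocity $u$ and the pressure $p$ of an ideal incompressible fluid which fills $\Omega$ obey
\begin{align}
&\partial_t u+u\cdot\nabla u+\nabla p=0 \quad\text{in }\Omega,\tag{E.1}\label{eq:E1}\\
&\nabla\cdot u=0\quad\text{in }\Omega,\tag{E.2}\label{eq:E2}\\
&u_3=0\quad\text{on }\partial\Omega,\tag{E.3}\label{eq:E3}\\
&u(0)=u_0.\tag{E.4}\label{eq:E4}
\end{align}
Initial data are always assumed to satisfy \eqref{eq:E2} and \eqref{eq:E3}. A datum in $H^r(\Omega)$, with $r>5/2$, generates a unique maximal solution $u\in C([0,T_*);H^r(\Omega))$. We are interested in how fast the radius of analyticity of $u(t)$ can shrink when $u_0$ is analytic.

That analyticity persists in a bounded domain goes back to Bardos and Benachour \cite{BB}. On the torus, Levermore and Oliver \cite{LO} estimated the radius with the Gevrey norms of Foias and Temam \cite{FT}, and Kukavica and Vicol \cite{KV1} showed that it is controlled by $\int_0^t\|\nabla u\|_{L^\infty}$. In \cite{KV2} they proved that in the half space the radius is at least
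\begin{equation}\label{eq:KV}
\frac{1}{C_0(1+t)}\exp\left(-C\int_0^t\|\nabla u(\sigma)\|_{L^\infty}\,d\sigma\right),
\end{equation}
in the analytic as well as in the Gevrey classes. Here $r>9/2$, the constant $C$ depends on $r$, and $C_0$ depends also on $u_0$.

Cappiello and Nicola \cite{CN} later found an elementary inductive proof of \eqref{eq:KV} for analytic data on the torus or the whole space, where the pressure drops out of the energy estimates. Bounded domains are treated in \cite{KV3}, with a weaker bound on the radius. Kukavica and O\.za\'nski \cite{KO} deduce persistence in a bounded domain from the product and pressure estimates of \cite{KOS}, and Ingimarson, Kukavica, and Sammartino \cite{IKS} prove the persistence of conormal analyticity in the half space. In \cite{IKS,KO} the radius decays at least exponentially in a Sobolev norm, so these arguments do not give \eqref{eq:KV}.

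The purpose of this note is to give a short proof of the theorems of \cite{KV2}. The original proof has two laborious parts. First, its norm is built on $L^2$, so in each product one must decide which factor to place in $L^\infty$. This splits the commutator into seven sums, and the pressure term into seven more. Second, the pressure solves the Neumann problem
\begin{align}
&-\Delta p=\nabla\cdot(u\cdot\nabla u)\quad\text{in }\Omega,\tag{P.1}\label{eq:P1}\\
&\partial_3p=0\quad\text{on }\partial\Omega,\tag{P.2}\label{eq:P2}
\end{align}
and has to be estimated with no loss of radius. This is done by expanding all its normal derivatives and bounding the resulting binomial sums.

We measure derivatives in the homogeneous H\"older seminorm of order $1/2$ instead. This seminorm obeys a Leibniz rule of its own, so all products are handled at once. The resulting Gevrey norm scales like $\|\nabla u\|_{L^\infty}$ and tends to zero with the radius. It satisfies a differential inequality, \eqref{eq:ODE} below, which contains no Sobolev norms and no lower order terms. We start with a radius so small that the norm lies below $\|\nabla u\|_{L^\infty}$, and check that it stays there. The pressure needs no product estimate, because it is bounded by the commutator at every order.

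Several devices are borrowed. Absorbing the loss of a derivative by a decreasing radius is the method of \cite{LO,KV1,KV2}. A geometric weight on normal derivatives and the truncation of the series are used in \cite{KV3}. The maximum over multi-indices of a given length is used in \cite{CN}, a paper which draws on Alinhac and M\'etivier \cite{AM}. H\"older estimates along particle paths are classical (cf.~\cite[Chapter~4]{MB}), and Frisch and Zheligovsky \cite{FZ} used a generating function of H\"older norms to prove that these paths are analytic in time.

The results are stated in Section~\ref{sec:thm}. In Section~\ref{sec:proof} we derive them from a commutator estimate and a pressure estimate, which are proven in Sections~\ref{sec:commutator} and~\ref{sec:pressure} respectively.

\section{Main Theorems}\label{sec:thm}

Let $s\geq1$. As in \cite{KV2}, we call $v\in C^\infty(\Omega)$ uniformly of Gevrey class $s$ if
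\begin{equation}\label{eq:gevrey}
\|\partial^\alpha v\|_{L^\infty(\Omega)}\leq M\frac{|\alpha|!^s}{\rho^{|\alpha|}},\qquad\alpha\in\mathbb{N}_0^3,
\end{equation}
for some $M,\rho>0$. The supremum of the admissible $\rho$ is the radius of $v$. For $s=1$ we say that $v$ is uniformly real-analytic.

\begin{theorem}\label{thm:main}
Let $r\geq3$, let $u_0\in H^r(\Omega)$ be uniformly real-analytic, and let $u\in C([0,T_*);H^r(\Omega))$ be the maximal solution of \eqref{eq:E1}--\eqref{eq:E4}. Then for every $t<T_*$ the function $u(t)$ is uniformly real-analytic, with radius
\begin{equation}\label{eq:thm}
\rho(t)\geq\frac{1}{C_0}\exp\left(-K\int_0^t\|\nabla u(\sigma)\|_{L^\infty}\,d\sigma\right).
\end{equation}
The constant $K$ is universal, and $C_0$ depends only on $u_0$.
\end{theorem}

\begin{remark}
The bound \eqref{eq:thm} implies \eqref{eq:KV}. The reason that no algebraic factor is needed is the elementary inequality \eqref{eq:vorticity} below, which shows that $\exp\int_0^t\|\nabla u\|_{L^\infty}$ grows at least linearly for every nonzero solution.
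\end{remark}

\begin{remark}
The proof in \cite{KV2} starts from an $L^2$-based Gevrey norm of $u_0$. We use only $u_0\in H^3(\Omega)$ and the pointwise bounds \eqref{eq:gevrey}, so the higher derivatives of $u_0$ need not be square integrable.
\end{remark}

The same proof covers the non-analytic classes.

\begin{theorem}\label{thm:gevrey}
Let $r\geq3$ and $s>1$, and let $u_0\in H^r(\Omega)$ be uniformly of Gevrey class $s$. Then so is $u(t)$ for every $t<T_*$. Its radius obeys \eqref{eq:thm} with the same $K$, and with $C_0$ depending only on $u_0$ and $s$.
\end{theorem}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:gevrey}}\label{sec:proof}

Fix $s\geq1$. Vectors and matrices carry the Euclidean norm, and $C$ denotes a universal constant. We write $\omega=\curl u$, $H^\infty=\bigcap_kH^k(\Omega)$, and
\[
A(t)=\int_0^t\|\nabla u(\sigma)\|_{L^\infty}\,d\sigma .
\]

We take for granted the classical Sobolev theory on which \cite{KV2} also rests (cf.~\cite{BoB,Ka,MB,T}), in the following form. The Leray projector is bounded on every $H^k(\Omega)$. For each integer $k\geq3$, a datum in $H^k(\Omega)$ generates a unique local solution which is continuous in time with values in $H^k(\Omega)$. It satisfies
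\begin{equation}\label{eq:sobolev}
\|u(t)\|_{H^k}\leq\|u_0\|_{H^k}e^{C_kA(t)},
\end{equation}
and it can be continued as long as $A$ stays bounded.

Define
\[
[v]=\sup_{x\neq y}\frac{|v(x)-v(y)|}{|x-y|^{1/2}},\qquad
[v]_m=\max_{|\alpha|=m}2^{-\alpha_3}[\partial^\alpha v],\qquad
|v|_m=\max_{|\alpha|=m}2^{-\alpha_3}\|\partial^\alpha v\|_{L^\infty}.
\]
For $x\in\Omega$ and $\tau>0$, the quotient $(v(x+\tau e_i)-v(x))/\tau$ differs from $\partial_iv(x)$ by at most $\tau^{1/2}[\partial_iv]$. Applying this to the derivatives of $v$ we get
\begin{equation}\label{eq:interp}
|v|_m\leq\tau^{-1/2}[v]_{m-1}+\tau^{1/2}[v]_m,\qquad m\geq1 .
\end{equation}
Fix an integer $N\geq2$, on which no constant will depend, and set
\[
\|v\|_{X_\tau}=\sum_{m=1}^N[v]_m\frac{\tau^{m-1/2}}{m!^s},\qquad
\|v\|_{Y_\tau}=\sum_{m=1}^Nm\,[v]_m\frac{\tau^{m-1/2}}{m!^s}.
\]
Clearly $\|v\|_{X_\tau}\leq\|v\|_{Y_\tau}$. Lastly, we denote the commutators and their size by
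\[
F_\alpha=\partial^\alpha(u\cdot\nabla u)-u\cdot\nabla\partial^\alpha u,\qquad
\CC_m=\max_{|\alpha|=m}2^{-\alpha_3}[F_\alpha].
\]
The next two lemmas are proven in Sections~\ref{sec:commutator} and~\ref{sec:pressure}.

\begin{lemma}\label{lemma:commutator}
For every vector field $u\in H^\infty$ and every $\tau>0$,
\[
\sum_{m=1}^N\CC_m\frac{\tau^{m-1/2}}{m!^s}\leq16\bigl(\|\nabla u\|_{L^\infty}+\|u\|_{X_\tau}\bigr)\|u\|_{Y_\tau}.
\]
\end{lemma}

\begin{lemma}\label{lemma:pressure}
If $\nabla q\in H^\infty$ and $\partial_3q=0$ on $\partial\Omega$, then
\[
[\nabla q]_m\leq C[\Delta q]_{m-1},\qquad m\geq1,
\]
with $C$ independent of $m$.
\end{lemma}

If $\omega_0=\curl u_0$ vanishes, then $u_0$ is a gradient which equals its own Leray projection. Thus $u=0$ and there is nothing to prove. Otherwise let $\delta=\frac12\|\omega_0\|_{L^\infty}>0$. By \eqref{eq:gevrey} and the inequality $[v]\leq2\|v\|_{L^\infty}+\|\nabla v\|_{L^\infty}$, there is $B>0$ such that $[u_0]_m\leq B^mm!^s$ for all $m\geq1$. Hence $\|u_0\|_{X_\tau}\leq2B\tau^{1/2}$ for $\tau\leq1/(2B)$, and we may choose $\tau_0>0$, independently of $N$, so that
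\begin{equation}\label{eq:tau0}
\|u_0\|_{X_{\tau_0}}<\delta .
\end{equation}
Let $\tau(t)=\tau_0e^{-KA(t)}$, with $K>0$ to be chosen, and fix $T<T_*$. We shall show that
\begin{equation}\label{eq:goal}
\|\partial^\alpha u(t)\|_{L^\infty}\leq2\delta\,|\alpha|!^s\left(\frac{2}{\tau(t)}\right)^{|\alpha|-1},\qquad2\leq|\alpha|\leq N,\quad0\leq t\leq T.
\end{equation}
Since $N$ and $T$ are arbitrary and $u(t)\in H^3\subset W^{1,\infty}$, this gives $\rho(t)\geq\tau(t)/2$, and both theorems follow with $C_0=2/\tau_0$.

\medskip
\noindent\emph{Proof of \eqref{eq:goal} for any $u_0\in H^\infty$ satisfying \eqref{eq:tau0}.}
In this case $u$, $\partial_tu$, and $\nabla p$ belong to $C([0,T];H^k)$ for all $k$. For $|\alpha|=m\geq1$ we have
\begin{equation}\label{eq:transport}
(\partial_t+u\cdot\nabla)\partial^\alpha u=-F_\alpha-\partial^\alpha\nabla p .
\end{equation}
Two distinct particle paths $x(t)$ and $y(t)$ satisfy $|\dot x-\dot y|\leq\|\nabla u\|_{L^\infty}|x-y|$, and so
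\[
\left|\frac{d}{dt}\,\frac{\partial^\alpha u(x(t),t)-\partial^\alpha u(y(t),t)}{|x(t)-y(t)|^{1/2}}\right|
\leq\frac12\|\nabla u\|_{L^\infty}[\partial^\alpha u]+[F_\alpha]+[\partial^\alpha\nabla p].
\]
We multiply by $2^{-\alpha_3}$, integrate between two times, and take the supremum over $\alpha$ and over all pairs of paths. As the flow maps $\Omega$ onto itself, we find that $[u]_m$ is Lipschitz in time and that, almost everywhere,
\begin{equation}\label{eq:ODEm}
\frac{d}{dt}[u]_m\leq\frac12\|\nabla u\|_{L^\infty}[u]_m+\CC_m+[\nabla p]_m .
\end{equation}

To bound the last term, let $|\beta|=m-1$, take the $i$-th component of \eqref{eq:transport} with $\alpha=\beta+e_i$, and sum over $i$. The left side vanishes by \eqref{eq:E2}, so that $-\partial^\beta\Delta p=\sum_i(F_{\beta+e_i})_i$. Therefore $[\Delta p]_{m-1}\leq4\,\CC_m$, and by \eqref{eq:P2} and Lemma~\ref{lemma:pressure},
\[
[\nabla p]_m\leq C\,\CC_m .
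\]

Write $X(t)=\|u(t)\|_{X_{\tau(t)}}$ and $Y(t)=\|u(t)\|_{Y_{\tau(t)}}$. We sum \eqref{eq:ODEm} with the weights $\tau^{m-1/2}/m!^s$ and apply Lemma~\ref{lemma:commutator}. Since $\dot\tau\leq0$ and $m-1/2\geq m/2$, the result is
\begin{equation}\label{eq:ODE}
\dot X\leq\left(\frac{\dot\tau}{2\tau}+C_*\bigl(\|\nabla u\|_{L^\infty}+X\bigr)\right)Y
\end{equation}
with a universal constant $C_*$. We set $K=4C_*+2$.

Next, the equation $(\partial_t+u\cdot\nabla)\omega=\omega\cdot\nabla u$ shows that $e^{A(t)}|\omega|$ is nondecreasing along particle paths. Because $|\omega|\leq2|\nabla u|$, it follows that
\begin{equation}\label{eq:vorticity}
\|\nabla u(t)\|_{L^\infty}\geq\delta e^{-A(t)} .
\end{equation}
In particular $X(0)<\|\nabla u_0\|_{L^\infty}$ by \eqref{eq:tau0}. On any interval $[0,t_1]$ on which $X\leq\|\nabla u\|_{L^\infty}$, the inequality \eqref{eq:ODE} and the choice of $K$ give $\dot X\leq-\|\nabla u\|_{L^\infty}Y\leq-\|\nabla u\|_{L^\infty}X$, whence
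\begin{equation}\label{eq:decay}
X(t)\leq X(0)e^{-A(t)}<\delta e^{-A(t)}\leq\|\nabla u(t)\|_{L^\infty}.
\end{equation}
By continuity, \eqref{eq:decay} holds on all of $[0,T]$. For $2\leq|\alpha|=m\leq N$ we now obtain from \eqref{eq:interp} that
\[
\|\partial^\alpha u\|_{L^\infty}\leq2^m|u|_m\leq2^mm!^s\tau^{1-m}X\leq2^mm!^s\tau^{1-m}\delta,
\]
which is \eqref{eq:goal}.

\medskip
\noindent\emph{Proof of \eqref{eq:goal} in general.}
If $u_0\notin H^\infty$, we cut it off at infinity. Let $\chi_\eps(x)=\chi(\eps x)$, where $\chi\in C_c^\infty(\mathbb{R}^3;[0,1])$ equals $1$ near the origin, and let $u_0^\eps=\chi_\eps u_0-\nabla q_\eps$ be the Leray projection of $\chi_\eps u_0$. Then $u_0^\eps,\nabla q_\eps\in H^\infty$, and $u_0^\eps\to u_0$ in $H^3$ as $\eps\to0$. In particular $\delta_\eps=\frac12\|\curl u_0^\eps\|_{L^\infty}\to\delta$. Moreover $\Delta q_\eps=u_0\cdot\nabla\chi_\eps$ in $\Omega$ and $\partial_3q_\eps=0$ on $\partial\Omega$. Since every derivative of $u_0$ is bounded, Lemma~\ref{lemma:pressure} and the Leibniz rule give
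\[
[u_0^\eps]_m\leq[\chi_\eps u_0]_m+C[u_0\cdot\nabla\chi_\eps]_{m-1}\leq[u_0]_m+O(\eps^{1/2})
\]
for each fixed $m\geq1$. As $N$ is finite, \eqref{eq:tau0} implies that $\|u_0^\eps\|_{X_{\tau_0}}<\delta_\eps$ for small $\eps$.

Let $u^\eps$ be the solution with datum $u_0^\eps$, and let $w=u^\eps-u$. The energy estimate for the difference reads $\|w(t)\|_{L^2}\leq\|w(0)\|_{L^2}e^{A(t)}$. As long as $t\leq T$ and $\|\nabla w\|_{L^\infty}\leq1$, the norm $\|w\|_{H^3}$ is bounded uniformly in $\eps$ by \eqref{eq:sobolev}, and hence
\[
\|\nabla w\|_{L^\infty}\leq C\|w\|_{L^2}^{1/6}\|w\|_{H^3}^{5/6}=o(1)\qquad\text{as }\eps\to0 .
\]
By continuity, $u^\eps$ exists on $[0,T]$ for small $\eps$, and $\nabla u^\eps\to\nabla u$ uniformly on $\Omega\times[0,T]$. The previous case gives \eqref{eq:goal} for $u^\eps$, with $\delta_\eps$ in place of $\delta$ and with a radius which converges to $\tau(t)$. Bounds in $L^\infty$ pass to distributional limits, so \eqref{eq:goal} holds for $u$.\qed

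\section{The commutator estimate}\label{sec:commutator}

\begin{proof}[Proof of Lemma~\ref{lemma:commutator}]
For $|\alpha|=m$ the Leibniz rule gives
\[
F_\alpha=\sum_{0\neq\beta\leq\alpha}\binom{\alpha}{\beta}\,\partial^\beta u\cdot\nabla\partial^{\alpha-\beta}u .
\]
We use the product rule $[fg]\leq\|f\|_{L^\infty}[g]+[f]\|g\|_{L^\infty}$ and Vandermonde's identity $\sum_{|\beta|=j}\binom{\alpha}{\beta}=\binom{m}{j}$. The weight $2^{-\alpha_3}$ is multiplicative, and the three derivatives in $\nabla$ cost a factor $1+1+2=4$. Thus
\[
\CC_m\leq4\sum_{\substack{j+k=m+1\\ j,k\geq1}}\binom{m}{j}\bigl(|u|_j[u]_k+[u]_j|u|_k\bigr)
=4\sum_{\substack{j+k=m+1\\ j,k\geq1}}\frac{(m+1)!}{j!\,k!}\,|u|_j[u]_k ,
\]
where we exchanged $j$ and $k$ in the second term and used Pascal's rule. Let
\[
a_j=|u|_j\frac{\tau^{j-1}}{j!^s},\qquad b_k=[u]_k\frac{\tau^{k-1/2}}{k!^s}.
\]
Since $j!\,k!\leq(j+k-1)!$ and $s\geq1$, we obtain
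\begin{equation}\label{eq:convolution}
\sum_{m=1}^N\CC_m\frac{\tau^{m-1/2}}{m!^s}
\leq4\sum_{j,k=1}^N(j+k)\left(\frac{j!\,k!}{(j+k-1)!}\right)^{s-1}a_jb_k
\leq4\sum_{j,k=1}^N(j+k)\,a_jb_k .
\end{equation}
With $X=\|u\|_{X_\tau}$ and $Y=\|u\|_{Y_\tau}$ we have $\sum_{k=1}^Nb_k=X$ and $\sum_{k=1}^Nkb_k=Y$. By \eqref{eq:interp}, $a_j\leq b_{j-1}/j+b_j$ for $j\geq2$, and so
\[
\sum_{j=1}^Na_j\leq a_1+2X,\qquad\sum_{j=1}^Nja_j\leq a_1+2Y .
\]
The right side of \eqref{eq:convolution} is therefore at most
\[
4(a_1+2Y)X+4(a_1+2X)Y\leq16(a_1+X)Y .
\]
It remains to note that $a_1\leq\|\nabla u\|_{L^\infty}$.
\end{proof}

\section{The pressure estimate}\label{sec:pressure}

We use the basic Schauder inequality in the whole space: if $w\in C^2(\mathbb{R}^3)$ has bounded second derivatives, then
\begin{equation}\label{eq:schauder}
[\partial_i\partial_jw]\leq C[\Delta w],
\end{equation}
with the seminorms taken over $\mathbb{R}^3$. This is \cite[Theorem~4.6]{GT}, applied to $w-\Delta w(0)|x|^2/6$ on balls about the origin whose radii tend to infinity.

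\begin{proof}[Proof of Lemma~\ref{lemma:pressure}]
Since $[\nabla q]_m\leq4[q]_{m+1}$, it is enough to bound $[q]_{m+1}$, which is finite by the Sobolev embedding. Choose $\alpha$ with $|\alpha|=m+1$ and $[q]_{m+1}=2^{-\alpha_3}[\partial^\alpha q]$.

If $\alpha_3\leq1$, write $\partial^\alpha=\partial_i\partial_j\partial^\beta$ with $\beta_3=0$. The function $w=\partial^\beta q$ satisfies $\partial_3w=0$ on $\partial\Omega$, so its even extension in $x_3$ is of class $C^2$ and has bounded second derivatives. Even extension does not change $[\Delta w]$, and \eqref{eq:schauder} yields
\[
[q]_{m+1}\leq[\partial_i\partial_jw]\leq C[\partial^\beta\Delta q]\leq C[\Delta q]_{m-1}.
\]

If $\alpha_3\geq2$, write $\partial^\alpha=\partial_3^2\partial^\beta$. Then
\[
[q]_{m+1}=\frac14\,2^{-\beta_3}\bigl[\partial^\beta(\Delta q-\partial_1^2q-\partial_2^2q)\bigr]\leq\frac14[\Delta q]_{m-1}+\frac12[q]_{m+1},
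\]
and the last term is absorbed by the left side.
\end{proof}

\end{document}
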